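\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Inventory Accumulation with $k$ Products at and above the Critical Value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the inventory accumulation model with $k$ products, Mao and Zhou showed that the discrepancies between products are $o(\sqrt n)$ once the fraction $p$ of flexible orders reaches $1-1/k$. We find their size and scaling limit throughout this range, for every $k\ge2$. At $p=1-1/k$ they have order $\sqrt n/\log n$ and scale to a Brownian motion, whose variance is given in terms of the expected maximum of $k$ Gaussians. For $p>1-1/k$ they have order $n^{1/4}$ and scale to the head of a Brownian snake. For $k=2$ we also prove the variance asymptotics conjectured by Da Silva, Hu, Powell and Wong.
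\end{abstract}

\maketitle

\section{Introduction}

The \emph{hamburger-cheeseburger model} describes a last-in-first-out retailer with two products, where a fraction $p$ of the customers take the freshest product regardless of type. Sheffield \cite{She16} introduced it to encode critical Fortuin-Kasteleyn (FK) planar maps and found its Brownian scaling limit. Mao and Zhou \cite{MZ} extended the model and the theorem to $k$ products. They proved that the discrepancy between two products, divided by $\sqrt n$, scales to a Brownian motion of variance $\max\{\frac2k-\frac{2p}{k-1},0\}$ per unit time. This limit is zero for $p\ge p_c:=1-1/k$, so in that range the theorem gives neither the size nor the law of the discrepancies.

Later work has concentrated on $k=2$. Cone times and exponents for $p<1/2$ were studied in \cite{GMS,BLR}. For $p=1/2$, Da Silva, Hu, Powell and Wong \cite{DHPW} proved that the discrepancy, multiplied by $\log n/(2\pi\sqrt n)$, scales to a standard Brownian motion. Their proof rests on an exact solution of the loop-$O(2)$ model on triangulations. They also showed that $n^{-1}\log^2n$ times the variance has all its limit points in $[4\pi^2,8\pi^2]$, and conjectured that it tends to $4\pi^2$. For $p>1/2$, Feng \cite{Feng} proved that the infinite FK map scales to a continuum random tree. The preprints \cite{OA1,OA2} treat the geometry of finite FK maps for $p\ge1/2$. For $p=1$ the stack is i.i.d., and Sheffield \cite[Section 2.3]{She16} pointed out the order $n^{1/4}$ and the relation to the Brownian snake.

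\subsection*{Our contributions}

We obtain a nondegenerate scaling limit for every $k\ge2$ and every $p\ge p_c$. Together with \cite{MZ}, this gives the following picture.
\begin{center}
\begin{tabular}{llll}
 & size of discrepancies & scaling limit & \\ \hline
$p<p_c$ & $\sqrt n$ & Brownian motion & \cite{MZ}\\
$p=p_c$ & $\sqrt n/\log n$ & Brownian motion & Theorem \ref{thm:crit}\\
$p>p_c$ & $n^{1/4}$ & head of a Brownian snake & Theorem \ref{thm:super}
\end{tabular}
\end{center}
For $k=2$, the convergence in law in Theorem \ref{thm:crit} is the theorem of \cite{DHPW}, and the variance statement proves their conjecture. To our knowledge, Theorem \ref{thm:crit} is new for all $k\ge3$, and Theorem \ref{thm:super} is new for all $k\ge2$ and $p_c<p<1$.

We use no planar maps and no exact solution. At $p_c$, we refine the variance calculation of \cite{She16,MZ} to show that the variance per step is proportional to one decreasing function $g(n)$. We prove a central limit theorem before knowing the size of $g$. That theorem then gives the change in $g^{-1/2}$ from one scale to the next, and summing over scales yields the logarithm and its constant. Above $p_c$, the main step is to show that the reduced length of an excursion word has all moments.

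\medskip

Section \ref{sec:setup} defines the model and states the theorems. Section \ref{sec:var} contains the variance identity and moment bounds valid for all $p$. Sections \ref{sec:tail} and \ref{sec:exc} give the estimates needed at and above $p_c$, and Section \ref{sec:proof} completes the proofs.

\section{Model setup and the main theorems}\label{sec:setup}

Fix $k\ge2$. The alphabet consists of \emph{burgers} $\mathsf b_1,\dots,\mathsf b_k$, \emph{typed orders} $\mathsf o_1,\dots,\mathsf o_k$ and the \emph{flexible order} $\F$. A word is read from left to right. The order $\mathsf o_i$ consumes the most recent remaining $\mathsf b_i$, and $\F$ consumes the most recent remaining burger of any type. An order that finds no suitable burger stays unfilled. The \emph{reduced word} $\overline w$ lists the unfilled orders of $w$ followed by its unconsumed burgers, and $|\overline w|$ is its length. Reduction is compatible with concatenation. In particular, a burger and an order that are matched in $w$ remain matched in any word containing $w$.

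Let $(X(n))_{n\in\mathbb Z}$ be i.i.d.\ symbols, where each burger has probability $\frac1{2k}$, each typed order has probability $\frac{1-p}{2k}$, and $\F$ has probability $\frac p2$. Write $X(m,n)$ for the reduction of $X(m)\cdots X(n)$. Almost surely every order consumes a burger \cite[Proposition 2.1]{MZ}, and we give each $\F$ the type of that burger. Let $\C^i_0=0$, and let $\C^i_n-\C^i_{n-1}$ be $1$ if $X(n)$ is a burger of type $i$, $-1$ if it is an order of type $i$, and $0$ otherwise. The total count $\C_n=\sum_i\C^i_n$ is a simple random walk. The \emph{discrepancies} are $\mathcal D^{ij}_n=\C^i_n-\C^j_n$ for $i\ne j$.

Let $\Pi$ be the orthogonal projection of $\mathbb R^k$ onto $H=\{x:\sum_ix^i=0\}$, and put
\[ D_n=\Pi(\C^1_n,\dots,\C^k_n), \qquad\text{so that}\qquad \mathcal D^{ij}_n=D^i_n-D^j_n .\]
The steps of $D$ are $\pm u_i$, where $u_i$ is the projection of the $i$th basis vector. Note that $|u_i|^2=p_c$ and $\langle u_i,x\rangle=x^i$ for $x\in H$. A random vector $Z\in H$ whose law is invariant under permutations of the types has mean zero and covariance $\frac{\E|Z|^2}{k-1}\Pi$. We refer to this fact as \emph{symmetry}.

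Paths are extended to real times by linear interpolation, and convergence of paths is in law for the topology of uniform convergence on compact sets. Let $B$ be a standard two-sided Brownian motion. Let $\mathbf B$ be an independent two-sided Brownian motion in $H$ with covariance $|t|\Pi$. Let $\lambda_k$ be the expected maximum of $k$ independent standard Gaussians, so that $\E\max_i\mathbf B^i_t=\lambda_k\sqrt t$ for $t\ge0$.

\begin{theorem}[Main theorem, critical case]\label{thm:crit}
Let $p=p_c$. As $n\to\infty$,
\[ \Big(\frac{\C_{nt}}{\sqrt n},\ \frac{\log n}{\sqrt n}D_{nt}\Big)_{t\in\mathbb R}\longrightarrow\Big(B_t,\ \frac{\sqrt{8\pi}}{k\lambda_k}\,\mathbf B_t\Big)_{t\in\mathbb R}. \]
Moreover,
\[ \Var(\mathcal D^{ij}_n)\sim\frac{16\pi}{k^2\lambda_k^2}\,\frac n{\log^2n}\quad\text{and}\quad \P\big(X(1,n)\text{ has no burger}\big)\sim\frac{8\sqrt{2\pi}}{\lambda_k^2\sqrt n\,\log^2n}. \]
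\end{theorem}

Since $\lambda_2=1/\sqrt\pi$ and $\lambda_3=3/(2\sqrt\pi)$, the variance constant is $4\pi^2$ for $k=2$ and $64\pi^2/81$ for $k=3$.

For $s\le t$ put $d(s,t)=d(t,s)=B_s+B_t-2\min_{[s,t]}B$. Given $B$, let $\mathbf S$ be the continuous centered Gaussian process in $H$ with
\[ \operatorname{Cov}(\mathbf S_s,\mathbf S_t\mid B)=\tfrac12\big(d(0,s)+d(0,t)-d(s,t)\big)\Pi . \]
This is Brownian motion indexed by the tree coded by $B$, that is, the head of a Brownian snake \cite{LG}. Let $\nu$ be the first positive time at which $\C_\nu=-1$, and put $\xi=D_{\nu-1}$.

\begin{theorem}[Main theorem, supercritical case]\label{thm:super}
Let $p_c<p\le1$. Then $\xi$ has finite moments of all orders. With $\varsigma^2=\frac1k+\frac{\E|\xi|^2}{k-1}$, as $n\to\infty$,
\[ \Big(\frac{\C_{nt}}{\sqrt n},\ \frac{D_{nt}}{n^{1/4}}\Big)_{t\in\mathbb R}\longrightarrow(B_t,\ \varsigma\,\mathbf S_t)_{t\in\mathbb R}\qquad\text{and}\qquad\Var(\mathcal D^{ij}_n)\sim4\varsigma^2\sqrt{2n/\pi}. \]
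\end{theorem}

Let $J$ be the least $j\ge1$ such that $X(-j,-1)$ contains a burger, and let $\chi=\E|X(-J,-1)|$. We use the following dichotomy from \cite[(6.1)]{MZ}:
\begin{equation}\label{eq:dich}
\chi=2\ \text{ if }p\le p_c,\qquad\chi<2\ \text{ if }p>p_c .
\end{equation}
Remark \ref{rem:dich} shows that the cases we need also follow from our own estimates. Below, $C$ and $c$ are positive constants that may depend on $k$ and $p$ and may change from line to line.

\section{Computation of the variance and moment bounds}\label{sec:var}

\subsection{Reading the word backwards}

Let $\G_n=\sigma(X(-1),\dots,X(-n))$ and
\[ W_n=1-(\C_{-1}-\C_{-n-1}),\qquad\Delta_n=D_{-1}-D_{-n-1},\qquad M_n=\max_{j\le n}|\Delta_j| .\]
Then $W$ is a simple random walk started at $1$, and $J$ is a stopping time for $(\G_n)$. The process $\Delta$ is not adapted. However, the type of $X(t)$ depends only on the symbols up to time $t$, so we have the \emph{shift property}: the process $(W_{m+n}-W_m,\Delta_{m+n}-\Delta_m)_{n\ge0}$ is independent of $\G_m$ and has the law of $(W_n-1,\Delta_n)_{n\ge0}$.

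Let $I$ be the type of the burger $X(-J)$. The net count of type $i$ in $X(-n)\cdots X(-1)$ is $\Delta^i_n+(1-W_n)/k$. For $n<J$ all these counts are nonpositive. The word $X(-J,-1)$ consists of one burger of type $I$ and typed orders of other types. Hence
\begin{gather}
W_n\ge1\quad\text{and}\quad|\Delta_n|\le W_n\qquad(n<J),\label{eq:before}\\
W_J=|X(-J,-1)|-1\ge0,\qquad W_J+k-1=k\Delta^I_J=k\max_i\Delta^i_J.\label{eq:exit}
\end{gather}
In particular $J\le\tau$, where $\tau$ is the first zero of $W$. Define
\[ f(n)=\P(J>n),\qquad g(n)=\E[W_n;J>n],\qquad v(n)=\E|D_n|^2, \]
and set $g(x)=g(\lfloor x\rfloor)$ for real $x\ge0$. Optional stopping gives
\begin{equation}\label{eq:g}
g(n)=1-\E[W_J;J\le n]\ \downarrow\ 2-\chi .
\end{equation}
By reflection, a simple random walk started at $x\ge0$ avoids zero for $n\ge1$ steps with probability at most $x/\sqrt n$. Conditioning on $\G_{\lfloor n/2\rfloor}$, we get
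\begin{equation}\label{eq:f}
f(n)\le Cn^{-1/2}g(n/2).
\end{equation}

The next identity is a finite-time form of the calculation in \cite[Section 3.1]{She16} and \cite[Section 3]{MZ}.

\begin{lemma}\label{lem:var}
Let $\rho(n)=\E[\Delta^I_n;J>n]$. Then $|\rho(n)|\le g(n)$ and
\[ v(n+1)-v(n)=p_c-p+p\Big(\frac{g(n)}k+p_cf(n)-\rho(n)\Big). \]
\end{lemma}

\begin{proof}
The bound on $\rho$ follows from \eqref{eq:before}. If $X(0)=\F$, it consumes $X(-J)$. So, given all symbols at negative times, $D_0-D_{-1}$ has mean $-\frac p2u_I$. Expanding $v(n+1)=\E|\Delta_n+D_0-D_{-1}|^2$ gives
\[ v(n+1)-v(n)=p_c-p\,\E[\Delta^I_n].\]
For $j\le n$, the vector $\Delta_n-\Delta_j$ is centered and independent of $\G_j$. Hence, by \eqref{eq:exit} and \eqref{eq:g},
\[ \E[\Delta^I_n;J\le n]=\E[\Delta^I_J;J\le n]=\frac{1-g(n)}k+p_c(1-f(n)). \]
Adding $\rho(n)$ and using $\frac1k+p_c=1$ finishes the proof.
\end{proof}

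\subsection{Unfilled flexible orders}

For integers $a\le b$, let $N(a,b)$ be the number of $\F$ symbols in $X(a+1,b)$. Let $\widehat D(a,b)$ be the sum of the steps of $D$ over $(a,b]$, omitting the steps made by these symbols. Put
\[ G(a,b)=2\max_{a\le t\le b}|\widehat D(a,t)|+N(a,b),\qquad N_n=N(0,n),\qquad\gamma(n)=\|G(0,n)\|_4 .\]
The variables $N(a,b)$, $\widehat D(a,b)$ and $G(a,b)$ depend only on the symbols in $(a,b]$, and
\[ |D_b-D_a-\widehat D(a,b)|\le N(a,b),\qquad|D_t-D_s|\le G(a,b)\quad(a\le s,t\le b). \]
The function $\gamma$ is nondecreasing and $\gamma(1)\ge1$. In backward time we write $G[m,m']=G(-m'-1,-m-1)$. This variable is $\G_{m'}$-measurable, is independent of $\G_m$, and bounds $|\Delta_t-\Delta_m|$ for $m\le t\le m'$.

An $\F$ at time $j+1$ appears in $X(1,j+1)$ exactly when $X(1,j)$ has no burger. The times of such symbols form a renewal process, so $\P(N_n\ge a+b)\le\P(N_n\ge a)\P(N_n\ge b)$ for integers $a,b\ge0$. Together with Markov's inequality, these two observations give
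\begin{equation}\label{eq:N}
\E N_n=\frac p2\sum_{j=0}^{n-1}f(j),\qquad\|N_n\|_4\le C(1+\E N_n).
\end{equation}

The following doubling argument is of the kind used by Ibragimov \cite{Ibr} for mixing sequences.

\begin{lemma}\label{lem:four}
Let $y(n)=1+v(n)^{1/2}+\E N_n$. Then $\gamma(2^l)\le C\sum_{i=0}^l2^{(l-i)/3}y(2^i)$.
\end{lemma}

\begin{proof}
Let $n=2^i$ and $x_i=\|D_n\|_4$. The vectors $Z=\widehat D(0,n)$ and $Z'=\widehat D(n,2n)$ are i.i.d.\ and centered, so $\E|Z+Z'|^4\le2\E|Z|^4+6(\E|Z|^2)^2$. By \eqref{eq:N}, we have $\|Z\|_4\le x_i+Cy(n)$, $\|Z\|_2\le Cy(n)$ and $\|D_{2n}-Z-Z'\|_4\le Cy(n)$. Thus $x_{i+1}\le2^{1/4}x_i+Cy(2^i)$, and so $x_i\le C\sum_{j\le i}2^{(i-j)/4}y(2^j)$.

Each $D_t$ with $t\le2^l$ is a sum of increments over dyadic intervals, at most one of each length. Therefore
\[ \Big\|\max_{0\le t\le2^l}|D_t|\Big\|_4\le\sum_{i=0}^l2^{(l-i)/4}x_i\le C\sum_{j=0}^l(l-j+1)2^{(l-j)/4}y(2^j). \]
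Finally, $G(0,n)\le2\max_{0\le t\le n}|D_t|+3N_n$ for every $n$.
\end{proof}

\begin{lemma}\label{lem:cond}
For $n=2^l$,
\[ \|M_{2n}\one_{J>n}\|_2\le Cn^{-1/4}\sum_{i=0}^l\gamma(2^i)\,g(2^{i-1})^{1/2}. \]
\end{lemma}

\begin{proof}
We have $M_{2n}\le1+\sum_{i=0}^lG[2^i,2^{i+1}]$. Let $m=2^i$ and $G=G[m,2m]$. If $m\le n/4$, condition on $\G_{2m}$ and use $J\le\tau$ to get
\begin{align*}
\E[G^2;J>n]&\le Cn^{-1/2}\,\E\big[G^2(W_m+|W_{2m}-W_m|);J>m\big]\\
&\le Cn^{-1/2}\gamma(m)^2\big(g(m)+\sqrt m\,f(m)\big)\le Cn^{-1/2}\gamma(m)^2g(m/2).
\end{align*}
The second line uses independence from $\G_m$, Cauchy--Schwarz and \eqref{eq:f}. If $m\in\{n/2,n\}$, then $\E[G^2;J>n]\le f(m)\gamma(m)^2$, and \eqref{eq:f} gives the same bound. The constant term contributes $f(n)^{1/2}\le Cn^{-1/4}$, which is absorbed in the term $i=0$. Minkowski's inequality completes the proof.
\end{proof}

\section{Tail estimates at the critical value}\label{sec:tail}

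In this section $p=p_c$. By \eqref{eq:dich} and \eqref{eq:g}, $\E W_J=1$ and $g(n)=\E[W_J;J>n]\downarrow0$. Lemma \ref{lem:var} gives $v(n)=o(n)$, while \eqref{eq:f} and \eqref{eq:N} give $\E N_n=o(\sqrt n)$. So Lemma \ref{lem:four} yields
\begin{equation}\label{eq:small}
\gamma(n)=o(\sqrt n).
\end{equation}

\subsection{Slow variation}

\begin{lemma}\label{lem:lower}
The sequence $2^{l/4}g(2^l)$ is unbounded.
\end{lemma}

\begin{proof}
Let $K\ge4$ be a power of $2$ and put $m_j=K^j$. Let $A_j$ be the event that
\[ \min_{m_j\le t\le m_{j+1}}(W_t-W_{m_j})\ge-\frac{\sqrt{m_j}}2,\qquad W_{m_{j+1}}-W_{m_j}\ge\sqrt{m_{j+1}},\qquad G[m_j,m_{j+1}]\le\frac{\sqrt{m_j}}{8k}. \]
These events are independent. By \eqref{eq:small}, Donsker's theorem and reflection,
\[ \lim_{j\to\infty}\P(A_j)=\P\big(\sqrt K\le B_{K-1}\le\sqrt K+1\big)\ge2c_0K^{-1/2}, \]
where $c_0>0$ is an absolute constant. Fix $K$ with $c_0K^{1/4}>1$. Choose $j_0$ such that $\sqrt{m_{j_0}}>4k^2$ and $\P(A_j)\ge c_0K^{-1/2}$ for all $j\ge j_0$.

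Let $A$ be the event that $X(-1),\dots,X(-m_{j_0})$ are typed orders running cyclically through the types. It has positive probability, and on it $J>m_{j_0}$, $W_{m_{j_0}}\ge\sqrt{m_{j_0}}$ and $|\Delta_{m_{j_0}}|\le k$. On $A\cap A_{j_0}\cap\dots\cap A_j$, for $m_j\le t\le m_{j+1}$,
\[ k|\Delta_t|\le k^2+\frac18\sum_{i\le j}\sqrt{m_i}<\frac{\sqrt{m_j}}2\le W_t . \]
By \eqref{eq:exit} and induction on $j$, this event implies $J>m_{j+1}$ and $W_{m_{j+1}}\ge\sqrt{m_{j+1}}$. Hence $g(m_j)\ge c\,c_0^{\,j}$ for $j>j_0$, and $m_j^{1/4}g(m_j)\to\infty$.
\end{proof}

\begin{lemma}\label{lem:slow}
The function $g$ is slowly varying.
\end{lemma}

\begin{proof}
Write $g_l=g(2^l)$ for $l\ge-1$, and $\epsilon_i=2^{-i/2}\gamma(2^i)$, which tends to zero. By \eqref{eq:exit}, $W_J\le kM_J$. Cauchy--Schwarz, \eqref{eq:f} and Lemma \ref{lem:cond} then give
\[ g_l-g_{l+1}=\E[W_J;2^l<J\le2^{l+1}]\le C\sum_{i=0}^l2^{-(l-i)/2}\epsilon_i\,(g_{l-1}g_{i-1})^{1/2}. \]
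Call $l\ge0$ a \emph{record} if $2^{l/4}g_l\ge2^{i/4}g_i$ for all $-1\le i\le l$. At a record,
\[ 1-\frac{g_{l+1}}{g_l}\le C\sum_{i=0}^l2^{-3(l-i)/8}\epsilon_i, \]
and the right side tends to zero as $l\to\infty$. So every sufficiently large record is followed by another record. Lemma \ref{lem:lower} provides infinitely many records, hence all large $l$ are records and $g_{l+1}/g_l\to1$. Since $g$ is monotone, it is slowly varying.
\end{proof}

We will use three standard consequences of slow variation \cite[Theorem 1.5.6, Proposition 1.5.8, Corollary 1.7.3]{BGT}. Put
\[ \sigma_n=\frac{\sqrt{n\,g(n)}}k .\]
First, Potter's bound gives
\begin{equation}\label{eq:potter}
g(m)\le C(n/m)^{1/10}g(n),\qquad\sigma_m\le C(m/n)^{9/20}\sigma_n\qquad(1\le m\le n).
\end{equation}
Second, $\sum_{j=1}^nj^{-a}g(j)\sim n^{1-a}g(n)/(1-a)$ for $a<1$. Third, for a monotone sequence $x_n\ge0$ and $a>0$, we have $\sum_nx_nz^n\sim(1-z)^{-a}g(\frac1{1-z})$ as $z\uparrow1$ if and only if $x_n\sim n^{a-1}g(n)/\Gamma(a)$.

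\subsection{Estimates in terms of $g$}

\begin{proposition}\label{prop:est}
As $n\to\infty$,
\begin{enumerate}
\item $v(n)\sim(k-1)\sigma_n^2$, $\ \E N_n=o(\sigma_n)$ and $\gamma(n)\le C\sigma_n$;
\item $f(n)\sim\sqrt{2/(\pi n)}\,g(n)$;
\item $\E[M_n^2\mid J>n]\le C\sigma_n^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $2^l\le n<2^{l+1}$, then $M_n\one_{J>n}\le M_{2^{l+1}}\one_{J>2^l}$. So Lemma \ref{lem:cond}, \eqref{eq:small} and \eqref{eq:potter} give $\|M_n\one_{J>n}\|_2=o(n^{1/4}g(n)^{1/2})$. Also $f(n)\le Cn^{-1/2}g(n)$. By Cauchy--Schwarz, $\rho(n)=o(g(n))$. Lemma \ref{lem:var} now reads $v(n+1)-v(n)\sim p_cg(n)/k$, and summing gives $v(n)\sim(k-1)\sigma_n^2$.

By \eqref{eq:N}, $\E N_n\le C\sqrt n\,g(n)$, which is $o(\sigma_n)$ because $g(n)\to0$. Thus $y(n)\le C\sigma_n$. Lemma \ref{lem:four} and \eqref{eq:potter} give $\gamma(n)\le C\sigma_n$, which proves (1). Inserting this bound in Lemma \ref{lem:cond}, we get
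\begin{equation}\label{eq:M}
\E[M_{2n}^2;J>n]\le Cn^{-1/2}g(n)\sigma_n^2\le C\sqrt n\,g(n)^2\qquad(n=2^l).
\end{equation}

For (2), let $\theta>0$ and $z=1/\cosh\theta$. The martingale $z^ne^{-\theta W_n}$ is bounded up to time $J$, so $\E[z^Je^{-\theta W_J}]=e^{-\theta}$. Since $\E W_J=1$, as $\theta\downarrow0$,
\begin{align*}
1-\E z^J&=1-e^{-\theta}-\E[z^J(1-e^{-\theta W_J})]\\
&=\theta\,\E[W_J(1-z^J)]+O\big(\theta^2+\theta^2\,\E[z^JW_J^2]\big).
\end{align*}
Here $1-z\sim\theta^2/2$ and $\E[W_J(1-z^J)]=(1-z)\sum_ng(n)z^n\sim g(\theta^{-2})$. By \eqref{eq:M} and \eqref{eq:potter},
\[ \E[z^JW_J^2]\le C\sum_{l\ge0}z^{2^l}2^{l/2}g(2^l)^2\le C\theta^{-1}g(\theta^{-2})^2 . \]
So the error term is $o(\theta g(\theta^{-2}))$, and
\[ \sum_nf(n)z^n=\frac{1-\E z^J}{1-z}\sim\sqrt2\,(1-z)^{-1/2}g\Big(\frac1{1-z}\Big). \]
As $f$ is monotone, (2) follows. Finally, (3) follows from (2), \eqref{eq:M} and the first sentence of the proof.
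\end{proof}

\begin{proposition}\label{prop:clt}
As $n\to\infty$, $(\C_{nt}/\sqrt n,\ D_{nt}/\sigma_n)_{t\in\mathbb R}$ converges to $(B,\mathbf B)$.
\end{proposition}

\begin{proof}
The increments are stationary, so it suffices to consider $t\ge0$. For $1\le m\le n$ we have $\E|D_m|^4\le C(m/n)^{9/5}\sigma_n^4$. Kolmogorov's criterion gives tightness.

By Lemma \ref{lem:slow}, Proposition \ref{prop:est}(1) and a diagonal argument, we may choose integers $m=m(n)\to\infty$ such that
\[ m/n\to0,\qquad g(m)/g(n)\to1,\qquad(n/m)\,\E N_m=o(\sigma_n). \]
The pairs $(\C_{jm}-\C_{(j-1)m},\widehat D((j-1)m,jm))$, $j\ge1$, are i.i.d.\ and centered. By symmetry their two components are uncorrelated. The components have covariances $m$ and $(1+o(1))\sigma_m^2\Pi$, and fourth moments $O(m^2)$ and $O(\sigma_m^4)$. Since $(n/m)\sigma_m^2\sim\sigma_n^2$, Lyapunov's central limit theorem shows that the rescaled partial sums have the finite-dimensional distributions of $(B,\mathbf B)$ in the limit.

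Replacing $\widehat D$ by the true increments in $O(n/m)$ blocks costs $O((n/m)\E N_m)=o(\sigma_n)$ in $L^1$. An incomplete block contributes $o(\sqrt n)$ to $\C$ and $O(\gamma(m))=o(\sigma_n)$ to $D$ in $L^1$. Both errors are negligible.
\end{proof}

\section{Excursion words above the critical value}\label{sec:exc}

In this section we assume only that $p>0$ and $\chi<2$. For a word $w$, let $\mu(w)$ be the product of the probabilities of its symbols, and let $\beta(w)$ be the number of burgers in $\overline w$.

Call $w$ a \emph{Dyck word} if it has as many burgers as orders and no prefix has more orders than burgers. The unreduced \emph{excursion word} $E=X(1)\cdots X(\nu-1)$ equals each Dyck word $w$ with probability $\mu(w)/2$. Its reduction contains no $\F$ and has as many orders as burgers. In particular $\xi$ is a function of $E$, and $|\xi|\le|\overline E|=2\beta(E)$.

Let $E_j,E'_j,E'$ be copies of $E$, let $U_j$ be uniform burgers, and let $O_j$ be symbols conditioned to be orders, all independent. Put $Q_m=E_1O_1E_2\cdots O_{m-1}E_m$. The finiteness of $\E|\overline E|$ in the next lemma is known \cite[Lemma 4.3]{MZ}; we obtain it along the way.

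\begin{lemma}\label{lem:renew}
For all $m\ge1$, $\P(\beta(Q_m)=0)\ge2-\chi$. Moreover $\E|\overline E|<\infty$ and $\E\beta(Q_m)=o(m)$.
\end{lemma}

\begin{proof}
The word $Q_m$ equals $w$ with probability $\mu(w)/2$ whenever the total count along $w$ ends at $1-m$ and never goes below that value. If $\beta(w)=0$, then no suffix of $w$ has more burgers than orders, so the count is minimal at the end of $w$. Hence
\[ \P(\beta(Q_m)=0)=\frac12\sum_{n\ge0}\P(J>n,\,W_n=m)=1-\E[W_J\wedge m]\ge2-\chi . \]
The second equality is optional stopping for the martingale $W_n\wedge m+\frac12\#\{j<n:W_j=m\}$.

If $Q_m$ has no unconsumed burger, neither does $Q_mO_m$. So the indices $m$ with $\beta(Q_m)=0$ form a renewal process. It has positive density, so its gaps have finite mean. Appending $E_j$ never lowers $\beta$, and appending $O_j$ lowers it by at most one. Therefore $\beta(Q_m)$ is at most the distance from $m$ to the first renewal at or after $m$. Taking $m=1$ gives $\E\beta(E)<\infty$. We also get $\beta(Q_m)/m\to0$ almost surely. These ratios are uniformly integrable because $\beta(Q_m)\le\sum_{j\le m}\beta(E_j)$.
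\end{proof}

\begin{proposition}\label{prop:mom}
$\E|\overline E|^q<\infty$ for every $q\ge1$.
\end{proposition}

The proof is a drift argument along the spine of a critical tree. A similar mechanism governs the flux of cars in parking on Galton--Watson trees \cite{CH}.

\begin{proof}
Let $r(w)$ and $b(w)$ be the numbers of $\mathsf o_1$ and $\mathsf b_1$ in $\overline w$. Note that $r(ww')\le r(w)+r(w')$. By symmetry it suffices to bound the moments of $Z=r(E)$, and we know that $\E Z<\infty$.

\emph{Step 1: the spine.} The word $E$ is the contour of a Galton--Watson tree with offspring law $(2^{-j-1})_{j\ge0}$. Each edge carries a burger, read on the way up, and an order, read on the way down. A vertex $x$ splits the word as $E=L_xE_xR_x$, where $E_x$ is the word of the subtree above $x$. For $h\ge1$ put
\[ L=E_1U_1\cdots E_hU_h,\qquad R=O_1E'_1\cdots O_hE'_h. \]
Each of $L$ and $R$ takes each of its possible values $w$ with probability $\mu(w)$. Multiplying weights gives the many-to-one formula: for $\Phi\ge0$,
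\begin{equation}\label{eq:mto}
\E\sum_{x\text{ at height }h}\Phi(L_x,E_x,R_x)=\E\,\Phi(L,E',R).
\end{equation}

\emph{Step 2: negative drift.} The word $\overline L$ contains no $\F$ and has $h$ more burgers than orders. By symmetry, $\E[b(L)-r(L)]=h/k$. The word $\overline R$ has $h+\beta(R)$ orders, and $\beta(R)$ has the law of $\beta(Q_h)$. By Lemma \ref{lem:renew}, each $O_j$ is an unfilled $\F$ in $R$ with probability at least $p(2-\chi)$. Hence
\[ \E[r(L)+r(R)-b(L)]\le\frac1k\big(\E\beta(Q_h)-hp(2-\chi)\big). \]
Fix $h$ so large that this is negative. Then fix $T\ge1$ so large that
\[ \zeta=r(L)+r(R)-\big(b(L)\wedge T\big)\qquad\text{has mean }-2\delta<0. \]
Put $Z'=r(E')$, which is independent of $(L,R)$. Since $\overline{E'}$ contains no $\F$, we have $r(LE')=r(L)+(Z'-b(L))^+$. Therefore
\begin{equation}\label{eq:drift}
r(LE'R)\le Z'+\zeta\qquad\text{on }\{Z'\ge T\}.
\end{equation}

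In the tree of $LE'R$, let $A$ be the number of vertices of height at most $h$. Let $Z^*$ be the maximum of $r(E_x)$ over the vertices $x$ at height $h$ other than the root of $E'$, with $Z^*=0$ if there are none. Both are functions of $(L,R)$, and $A$ has all moments. Summing over the same vertices, subadditivity gives
\[ r(L)+r(R)\le A+\sum_xr(E_x)\le A(1+Z^*). \]
Given the first $h$ generations, these $E_x$ are independent copies of $E$. So the first inequality shows that $\E[A^q|\zeta|]<\infty$.

\emph{Step 3: a truncated moment.} For $\Lambda\ge1$, let $\phi(z)=\int_0^z(t\wedge\Lambda)^q\,dt$. This function is convex and increasing, and $\E\phi(Z)<\infty$. The constants below may depend on $q$ but not on $\Lambda$.

If the tree of $E$ does not reach height $h$, then $Z$ is at most the size of its first $h$ generations, which has all moments. Otherwise some vertex $x$ at height $h$ maximizes $r(E_x)$. So \eqref{eq:mto} gives
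\begin{equation}\label{eq:rec}
\E\phi(Z)\le C+\E\big[\phi(r(LE'R));\,Z^*\le Z'\big].
\end{equation}
We have $\phi'(tz)\le t^q\phi'(z)$ for $t\ge1$, with the reverse inequality for $0\le t\le1$. Thus for $z\ge T$, whatever the sign of $\zeta$,
\[ \phi(z+\zeta)-\phi(z)\le\zeta\,\phi'(z+\zeta)\le\phi'(z)\,\zeta\,(1+\zeta/z)^q . \]
On $\{Z^*\le z\}$ we have $0\le1+\zeta/z\le3A$. By dominated convergence, $\E[\zeta(1+\zeta/z)^q;Z^*\le z]\to-2\delta$ as $z\to\infty$. So there is $z_0\ge T$, independent of $\Lambda$, such that
\[ \E[\phi(z+\zeta);Z^*\le z]\le\phi(z)-\delta\phi'(z)\qquad(z\ge z_0). \]
On $\{Z^*\le Z'<z_0\}$ we have $r(LE'R)\le z_0+A(1+z_0)$, so this event contributes at most $C$ to \eqref{eq:rec}. Conditioning on $Z'$, which has the law of $Z$, and using \eqref{eq:drift}, we obtain
\[ \E\phi(Z)\le C+\E\phi(Z)-\delta\,\E[(Z\wedge\Lambda)^q;Z\ge z_0]. \]
Cancel $\E\phi(Z)$ and let $\Lambda\to\infty$.
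\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{The case $p=p_c$}

It remains to find the size of $g$. Write $\P_n=\P(\,\cdot\mid J>n)$, with expectation $\E_n$, and put $W'_j=W_{n+j}-W_n$ and $\Delta'_j=\Delta_{n+j}-\Delta_n$. By the shift property, under $\P_n$ the process $(W',\Delta')$ keeps its unconditional law and is independent of $W_n$.

\begin{lemma}\label{lem:joint}
Under $\P_n$, the pair $(J/n,\ (\Delta'_{nt}/\sigma_n)_{t\ge0})$ converges in law to $(T,\mathbf B)$, where $T$ is independent of $\mathbf B$ and $\P(T>t)=t^{-1/2}$ for $t\ge1$.
\end{lemma}

\begin{proof}
Proposition \ref{prop:est}(2) shows that $J/n$ converges in law to $T$. It remains to prove independence in the limit.

Since $\E_nW_n=g(n)/f(n)\le C\sqrt n$, every subsequence has a further subsequence along which $W_n/\sqrt n$ converges in law to some $w\ge0$. By Proposition \ref{prop:clt}, along it
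\[ (W_n/\sqrt n,\ W'_{n\cdot}/\sqrt n,\ \Delta'_{n\cdot}/\sigma_n)\longrightarrow(w,B,\mathbf B), \]
with independent components. Jointly with this, $\tau/n$ converges to $1+\inf\{t\ge0:w+B_t\le0\}$, because this hitting time is an almost surely continuous functional, even when $w=0$. The limit of $\tau/n$ is therefore independent of $\mathbf B$.

For a fixed integer $K$, Proposition \ref{prop:est} gives $\E_nM_{Kn}\le\E_nM_n+\gamma(Kn)=O(\sigma_n)=o(\sqrt n)$. Since $J/n$ is tight and $W_J\le kM_J$, it follows that $W_J/\sqrt n\to0$ in $\P_n$-probability. The strong Markov property of $W$ at $J$ gives $(\tau-J)/n\to0$ in $\P_n$-probability. So $J/n$ and $\tau/n$ have the same joint limit with $\Delta'$.
\end{proof}

\begin{proposition}\label{prop:g}
$g(n)\sim8\pi/(\lambda_k^2\log^2n)$.
\end{proposition}

\begin{proof}
Fix an integer $K\ge2$. In this proof, $C$ and the constant in $O(1)$ do not depend on $K$. By \eqref{eq:g} and \eqref{eq:exit},
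\[ g(n)-g(Kn)=f(n)\,\E_n[W_J;J\le Kn],\qquad\Big|W_J-k\max_i(\Delta'_{J-n})^i\Big|\le k(|\Delta_n|+1), \]
where the inequality holds on $\{J>n\}$. Proposition \ref{prop:est}(3) gives $\E_n|\Delta_n|\le C\sigma_n$. The variables $\sigma_n^{-1}\max_{j\le Kn}|\Delta'_j|$ are bounded in $L^4(\P_n)$ as $n\to\infty$. So Lemma \ref{lem:joint} gives
\[ \frac1{\sigma_n}\E_n\Big[\max_i(\Delta'_{J-n})^i;J\le Kn\Big]\longrightarrow\lambda_k\int_1^K\frac{\sqrt{t-1}}{2t^{3/2}}\,dt=\frac{\lambda_k}2\log K+O(1). \]
Moreover $kf(n)\sigma_n\sim\sqrt{2/\pi}\,g(n)^{3/2}$. By slow variation,
\[ g(Kn)^{-1/2}-g(n)^{-1/2}=\big(\tfrac12+o(1)\big)g(n)^{-3/2}\big(g(n)-g(Kn)\big). \]
Combining these facts,
\[ \limsup_{n\to\infty}\Big|g(Kn)^{-1/2}-g(n)^{-1/2}-\frac{\lambda_k}{\sqrt{8\pi}}\log K\Big|\le C . \]
Sum over $n=K^j$ and use the monotonicity of $g$ between consecutive powers of $K$. This shows that every limit point of $g(n)^{-1/2}/\log n$ lies within $C/\log K$ of $\lambda_k/\sqrt{8\pi}$. Now let $K\to\infty$.
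\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Proposition \ref{prop:g} gives $\sigma_n\sim\frac{\sqrt{8\pi}}{k\lambda_k}\frac{\sqrt n}{\log n}$, so the convergence is Proposition \ref{prop:clt}. By symmetry and Proposition \ref{prop:est}(1), $\Var(\mathcal D^{ij}_n)=\frac2{k-1}v(n)\sim2\sigma_n^2$. The probability that $X(1,n)$ has no burger is $f(n)$, which is given by Proposition \ref{prop:est}(2).
\end{proof}

\subsection{The case $p>p_c$}

Here $\chi<2$, so $\xi$ has all moments by Proposition \ref{prop:mom}. We write $D$ as a discrete snake in the spirit of \cite{JM}. The displacements depend on whole subtrees, so we prove the convergence directly.

For an integer time $t$ and a level $y\le\C_t$, let $\ell_t(y)$ be the last time $s\le t$ with $\C_s=y$. Call $(\ell_t(y-1),\ell_t(y)]$ the \emph{block of $t$ at level $y$}, and let $\eta_t(y)$ be the increment of $D$ across it. The word of a block is a burger followed by a Dyck word, so it determines $\eta_t(y)$.

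For fixed $t$, the words of the blocks at levels $\C_t,\C_t-1,\dots$ are i.i.d.\ copies of $U_1E_1$. The corresponding increments are therefore i.i.d.\ and centered, with all moments finite. Their covariance is $\frac{p_c+\E|\xi|^2}{k-1}\Pi=\varsigma^2\Pi$.

Let $s<t$ and $m=\min_{[s,t]}\C$. Below level $m$, the blocks of $s$ and $t$ coincide. Above level $m$, the blocks of $t$ lie in $(s,t]$ and so are disjoint from all blocks of $s$. Since $\ell_s(m-1)=\ell_t(m-1)$,
\begin{equation}\label{eq:snake}
D_t-D_s=\sum_{y=m}^{\C_t}\eta_t(y)-\sum_{y=m}^{\C_s}\eta_s(y).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:super}]
\emph{Tightness.} Let $n=t-s$. Each sum in \eqref{eq:snake} is an initial partial sum of an i.i.d.\ sequence. Its number of terms is at most one more than the range of $\C$ on $[s,t]$, and this range is at least $j\sqrt n$ with probability at most $Ce^{-cj^2}$. By the Doob and Marcinkiewicz--Zygmund inequalities, the largest norm among the first $a$ partial sums is at most $C\sqrt a$ in $L^{16}$. Splitting according to the range and applying Cauchy--Schwarz, we get
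\begin{equation}\label{eq:eight}
\E|D_t-D_s|^8\le C\sum_{j\ge0}\big((j+2)\sqrt n\big)^4e^{-cj^2/2}\le C(t-s)^2 .
\end{equation}
Kolmogorov's criterion gives tightness of $n^{-1/4}D_{n\cdot}$.

\emph{Finite-dimensional distributions.} Fix reals $\theta_0<\dots<\theta_l$, one of which is $0$. Put $t_i=\lfloor n\theta_i\rfloor$ and $m_{ij}=\min_{[t_i,t_j]}\C$ for $i<j$. By \eqref{eq:snake}, the differences $D_{t_j}-D_{t_i}$ involve only blocks of $t_0,\dots,t_l$ at levels at least $m_{0l}$. The number of these blocks is $O(\sqrt n)$ in probability. Since the increments have finite variance, the largest of them is $o(n^{1/4})$ in probability. We may therefore discard the boundedly many blocks whose level is one of the $m_{ij}$. Any two remaining blocks are equal or disjoint, by the observation preceding \eqref{eq:snake}.

Now condition on the whole path $\C$. This determines the blocks. The symbols remain independent, and their conditional laws are invariant under permutations of the types. So the increments across distinct remaining blocks are conditionally independent and centered, and $\eta_t(y)$ has conditional covariance $s_t(y)\Pi$ for a scalar $s_t(y)$.

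Both $s_t(y)$ and $\E[|\eta_t(y)|^3\mid\C]$ are fixed functions of the steps of $\C$ in the block. For fixed $t$, as $y$ runs through $\C_t,\C_t-1,\dots$, they form integrable i.i.d.\ sequences, and the first has mean $\varsigma^2$. Apply the strong law of large numbers to these sequences for each $t_i$. After the discarding, the conditional covariance of $n^{-1/4}(D_{t_j}-D_{t_i})$ is
\[ \varsigma^2\,\frac{\C_{t_i}+\C_{t_j}-2m_{ij}}{\sqrt n}\,\Pi+o(1)\qquad\text{in probability}. \]
All conditional cross-covariances are multiples of $\Pi$, so they are determined from these by polarization. The conditional third absolute moments of the rescaled increments add up to $O(n^{-1/4})$ in probability.

By Lyapunov's estimate, the conditional characteristic function of $(n^{-1/4}D_{t_i})_i$ differs by $o(1)$ in probability from that of a centered Gaussian vector with these covariances. The covariances are continuous functions of the rescaled path $\C$, up to $o(1)$ in probability. Donsker's theorem then gives joint convergence of $n^{-1/2}\C_{n\cdot}$ and $(n^{-1/4}D_{t_i})_i$ to $B$ and $(\varsigma\mathbf S_{\theta_i})_i$.

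\emph{Variance.} By \eqref{eq:eight}, second moments converge. Hence
\[ n^{-1/2}\Var(\mathcal D^{ij}_n)\to2\varsigma^2\,\E\,d(0,1)=4\varsigma^2\sqrt{2/\pi}. \qedhere\]
\end{proof}

\begin{remark}\label{rem:dich}
For $p>0$, our estimates also give \eqref{eq:dich}. If $\chi=2$, Lemma \ref{lem:var} shows that $v(n+1)-v(n)\to p_c-p$, so $p\le p_c$. If $\chi<2$, then \eqref{eq:eight} holds, since its proof used only $p>0$ and $\chi<2$. Hence $v(n)=O(\sqrt n)$ and $|\rho(n)|\le\|\Delta_n\|_8f(n)^{7/8}\to0$. Lemma \ref{lem:var} then forces $p-p_c=p(2-\chi)/k>0$.
\end{remark}

\end{document}
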